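\documentclass{amsart}
\usepackage{amssymb,array}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\Qbar{\overline{\Q}}
\def\Qab{\Q^{\mathrm{ab}}}
\def\Gal{\mathrm{Gal}}
\def\rank{\mathrm{rank}}
\def\cS{\mathcal S}
\def\cL{\mathcal L}
\def\cU{\mathcal U}
\def\fa{\mathfrak a}
\def\fd{\mathfrak d}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\def\hH{\widehat H}
\def\tG{\widetilde G}
\def\qed{\hfill \ensuremath{\Box}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\newtheorem{Definition}{Definition}

\begin{document}
\title{The modularity of K3 surfaces of abelian CM type by Jacobi sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J28, 11G15, 11F80, 11R18, 11R29}
\keywords{K3 surface, non-symplectic group action, complex multiplication, Jacobi sum, Stickelberger ideal, modularity}

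\begin{abstract}
Livn\'e, Sch\"utt and Yui proved the modularity of sixteen K3 surfaces with non-symplectic group actions by means of Fermat surfaces. We show that modularity by Jacobi sums needs no group action. The transcendental Galois representation of a K3 surface over $\Q$ occurs in the cohomology of a diagonal hypersurface over $\Q$ if and only if the surface has complex multiplication by an abelian field. The sufficiency is left open for two Galois groups, of order $8$ and $16$. For K3 surfaces whose automorphisms act on the $2$-form with order $k$, where $\phi(k)$ is the transcendental rank, we give a complete answer. They are of Fermat type exactly when $k\neq 60$, and $k=60$ does not occur over $\Q$.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be an algebraic K3 surface with transcendental lattice $T_X$. Its automorphisms act on the holomorphic $2$-form through a cyclic group of some order $k$, and $\phi(k)$ divides $\rank(T_X)$. Livn\'e, Sch\"utt and Yui \cite{LSY} studied the sixteen surfaces for which this maximal value of $\phi(k)$ is attained by automorphisms acting trivially on the algebraic cycles. They covered fifteen of them by Fermat surfaces; the remaining one is a singular K3 surface. From the coverings they deduced that the Galois representations of the standard models over $\Q$ are induced from Jacobi sum Gr\"ossencharacters.

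Further Delsarte surfaces were treated in the same way in \cite{Sch2,GLY}, and Brandhorst \cite{Br} classified the purely non-symplectic automorphisms of finite order with $\phi(k)=\rank(T_X)$. For an arbitrary K3 surface with complex multiplication (CM), the Galois representation is known to come from some Gr\"ossencharacter; see \cite{PS,Ri,Va,It}, and \cite{Li} for singular K3 surfaces. This general theory does not identify the character. In \cite{CEJV} it was identified by computation for three surfaces with conjectural CM by cyclic sextic fields.

We ask when the character is a Jacobi sum, without assuming any equation for $X$. There are two results.

\smallskip

(I) A K3 surface over $\Q$ whose Galois representation is given by Jacobi sums has CM by an abelian field $E$. Conversely, CM by an abelian field is sufficient, unless possibly $\Gal(E/\Q)$ is $(\Z/2)^3$ or $(\Z/2)^2\times\Z/4$ (Theorem \ref{Thm:1}). In particular the equivalence holds for every Picard number other than $6$ and $14$.

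\smallskip

(II) Suppose that $\phi(k)=\rank(T_X)$. The automorphisms may have infinite order and may act non-trivially on the algebraic cycles. Then every model of $X$ over $\Q$ is modular by Jacobi sums. Over $\C$ there is exactly one exceptional value: for $k=60$, the Hodge structure $T_X$ occurs in no Fermat variety, and $X$ has no model over $\Q$ (Theorem \ref{Thm:2}).

\smallskip

The proof of (I) is arithmetic. A model over $\Q$ determines the relative class number of every CM subfield of $E$ (Lemma \ref{Lem:h}), and this restricts the ramification (Lemmas \ref{Lem:special}, \ref{Lem:indep}). We deduce that the Hodge type of $T_X$ is an integral combination of Stickelberger elements (Proposition \ref{Prop:S}). The remaining character of finite order is expressed by Jacobi sums through Anderson's extension of the Kronecker--Weber theorem (Proposition \ref{Prop:J}).

The lattices $U_p$ and the index calculus in section \ref{s:lattice} are Sinnott's \cite{Si1,Si2}. Their duals $W_p$ appear in the work of Greither \cite{Gr}. Extracting roots by means of several ramified primes is an idea known for circular units \cite{GK}.

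Our results concern Hodge structures and Galois representations. We do not construct dominant rational maps from Fermat surfaces.

\section{K3 surfaces of CM type}\label{s:results}

By Zarhin \cite{Za}, the algebra $E$ of Hodge endomorphisms of $T_X\otimes\Q$ is a field. We embed it into $\C$ by its action on the $2$-form. The surface has \emph{CM by $E$} if $[E:\Q]=\rank(T_X)$. Then $E$ is a CM field of degree at most $20$. If $X$ is defined over $\Q$, we write $T_\ell(X)$ for the Galois representation on $T_X\otimes\Q_\ell$.

\begin{Definition}
{\sl A K3 surface $X$ over $\Q$ is \emph{modular by Jacobi sums} if there is a diagonal hypersurface
\[
Y:\;\; b_0x_0^m+\dots+b_{n+1}x_{n+1}^m=0\qquad (b_i\in\Q^*,\ n\text{ even})
\]
such that, for all $\ell$, the representation $T_\ell(X)(1)$ of $\Gal(\Qbar/\Q)$ is a direct summand of $H^n(Y_{\Qbar},\Q_\ell)(n/2)$.}
\end{Definition}

\begin{Theorem}\label{Thm:1}
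{\sl Let $X$ be a K3 surface over $\Q$.

(a) If $X$ is modular by Jacobi sums, then $X$ has CM by an abelian extension $E$ of $\Q$.

(b) Conversely, let $X$ have CM by an abelian extension $E$ of $\Q$. Assume that $\Gal(E/\Q)$ is neither $(\Z/2)^3$ nor $(\Z/2)^2\times\Z/4$. Then $X$ is modular by Jacobi sums.}
\end{Theorem}

\begin{Theorem}\label{Thm:2}
{\sl Let $X$ be an algebraic K3 surface over $\C$. Let $k$ be the order of the image of $\mathrm{Aut}(X)$ in $GL(H^{2,0}(X))$, and assume that $\phi(k)=\rank(T_X)$.

(a) If $k\neq 60$, then $T_X\otimes\Q$ is a sub-Hodge structure of $H^2$ of a Fermat surface of degree at most $66$. Every model of $X$ over $\Q$ is modular by Jacobi sums.

(b) If $k=60$, then no Tate twist of $T_X\otimes\Q$ is a sub-Hodge structure of the cohomology of a Fermat variety, of any degree and dimension. In particular, $X$ is not dominated by a Fermat surface. Moreover, $X$ has no model over $\Q$.}
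\end{Theorem}

The case $k=60$ does occur. By Bayer-Fluckiger \cite{BF}, every cyclotomic polynomial $\Phi_k$ with $k\geq3$ and $\phi(k)\leq20$ is the characteristic polynomial of an automorphism of some projective K3 surface on its transcendental lattice.

\medskip

We fix some notation. Let $E$ be an abelian CM field with group $G=\Gal(E/\Q)$, complex conjugation $c$ and maximal real subfield $E^+$. For a prime $p$ we denote the inertia group, the decomposition group and a Frobenius element by $I_p$, $D_p$ and $\varphi_p$. Let $w$ be the number of roots of unity in $E$. Let $t$ be the number of finite primes ramified in $E/E^+$. Thus
\[
t=\sum_p t_p,\qquad t_p=\begin{cases}[G:D_p], & c\in I_p,\\ 0,& c\notin I_p.\end{cases}
\]

\begin{Lemma}\label{Lem:psi}
{\sl Let $X$ over $\Q$ have CM by an abelian field $E$. Then $T_\ell(X)(1)\otimes\Qbar_\ell$ is induced from a Gr\"ossencharacter $\psi$ of $E$, independent of $\ell$, with values in $E$. For $\fa$ prime to a suitable rational integer and for $\sigma\in G$, we have
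\begin{equation}\label{eq:psi}
(\psi(\fa))=(\fa/\bar\fa)^{\pm1},\qquad \psi(\fa)\overline{\psi(\fa)}=1,\qquad \psi(\sigma\fa)=\sigma\psi(\fa),
\end{equation}
with a fixed sign in the first formula.}
\end{Lemma}

{\sl Proof:}
The elements of $E$ are absolute Hodge classes \cite{De,An}, so $\Gal(\Qbar/\Q)$ acts on $E$. Since the line $H^0(X,\Omega^2)$ is defined over $\Q$, this is the natural action on $E\subset\Qbar$. Hence the action on $T_\ell(X)(1)$ is $E$-semilinear.

By the main theorem of complex multiplication for K3 surfaces \cite{Ri,Va}, the group $\Gal(\Qbar/E)$ acts through a Gr\"ossencharacter $\psi$ with the first two properties. Semilinearity gives the third. It also shows that $G$ permutes the eigenlines of $E$ simply transitively, so the representation is induced. \qed

\medskip

We call an abelian CM field \emph{admissible} if it has a Gr\"ossencharacter with values in the field itself which satisfies (\ref{eq:psi}). Every CM subfield $E'$ of an admissible field $E$ is admissible. Indeed, $\fa\mapsto\psi(\fa\mathcal O_E)$ takes values in $E'$ by equivariance.

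\section{Class numbers and ramification}\label{s:class}

Throughout this section $E$ is admissible. After changing $\fa$ by a principal ideal, we see that every ideal $\fa/\bar\fa$ has a generator $\pi$ with $\pi\bar\pi=1$. We write $B_{1,\chi}$ for the Bernoulli number of the primitive character attached to $\chi$.

\begin{Lemma}\label{Lem:h}
{\sl The product over the odd characters of $G$ satisfies
\[
\prod_{\chi}\left(-\tfrac12B_{1,\chi}\right)=\frac{2^{t-1}}{w}.
\]}
\end{Lemma}

{\sl Proof:}
By the class number formula, the product equals $h^-/(Qw)$, where $Q$ is the Hasse unit index \cite[Ch.~3]{La}. Let $d=[E^+:\Q]$, and let $\mathcal E^+$ be the unit group of $E^+$. All ideal classes of $E$ are fixed by $c$. So Chevalley's ambiguous class number formula \cite[Ch.~13, Lem.~4.1]{La} gives
\[
h^-=\frac{2^{t+d-1}}{[\mathcal E^+:\mathcal E^+\cap N_{E/E^+}E^*]}.
\]
Suppose that $x\bar x$ is a unit. Then $(x)=\fa/\bar\fa$ for some $\fa$, so $x$ is a unit times an element $\pi$ with $\pi\bar\pi=1$. Hence $x\bar x$ is the norm of a unit. The norms of units have index $2^d/Q$ in $\mathcal E^+$. Therefore $h^-=2^{t-1}Q$. \qed

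\medskip

Let $\Omega=\langle c,s\rangle\subset G$ be a Klein four-group. We call a prime $p$ \emph{special} for $\Omega$ if
\[
I_p\cap\Omega\neq1\quad\text{and}\quad D_p\cap\Omega\not\subset\langle c\rangle .
\]
Its \emph{weight} is the index $[G:D_p\Omega]$.

\begin{Lemma}\label{Lem:special}
{\sl The weights of the special primes for $\Omega$ add up to $1$ or $2$.}
\end{Lemma}

{\sl Proof:}
Let $E'$ and $E''$ be the fixed fields of $s$ and $sc$. Each odd character of $G$ belongs to exactly one of them. Applying Lemma \ref{Lem:h} to the three fields, we obtain
\[
2^{t'+t''-t}=2w'w''/w.
\]
The odd part of $w'w''/w$ is trivial. On the roots of unity of $2$-power order, say $\mu_{2^a}$, the element $s$ acts by $\pm1$, or by $\pm(1+2^{a-1})$ with $a\geq3$. Accordingly $w'w''/w$ is $2$ or $1$. Thus $t'+t''-t\in\{1,2\}$.

Put $g=[G:D_p\Omega]$. The contribution of $p$ is read off from the following table.
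\[
\begin{array}{c||c|c|c}\hline
\text{case} & t_p & t_p'+t_p'' & \text{special}\\ \hline\hline
I_p\cap\Omega=1 & 0 & 0 & \text{no}\\ \hline
I_p\cap\Omega=\langle s\rangle\text{ or }\langle sc\rangle & 0 & g & \text{yes}\\ \hline
c\in I_p,\ s\notin D_p & 2g & 2g & \text{no}\\ \hline
c\in I_p,\ s\in D_p & g & 2g & \text{yes}\\ \hline
\end{array}
\]
So $t'+t''-t$ is the sum of the weights. \qed

\begin{Lemma}\label{Lem:indep}
{\sl Let $L\subset G$ be an $\ell$-group, and let $p$ be a prime with $c\notin LD_p$. Then the subgroup $L'$ generated by the groups $L\cap I_q$ for $q\notin\{p,\ell\}$ meets $I_p$ trivially.}
\end{Lemma}

{\sl Proof:}
Let $\fd$ be the product of the $L$-orbit of a prime $\fp\mid p$. The ideal $\fd/\bar\fd$ is $L$-invariant and has valuation $1$ at $\fp$. Choose a generator $\pi$ with $\pi\bar\pi=1$. For $\sigma\in L$, the unit $\sigma\pi/\pi$ has absolute value $1$ everywhere, so it is a root of unity. After raising $\pi$ to a power prime to $\ell$, all these roots of unity have $\ell$-power order.

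If $\sigma\in L\cap I_q$ with $q\notin\{p,\ell\}$, then $\sigma\pi/\pi\equiv1$ modulo the primes above $q$. Hence $\sigma\pi=\pi$. So $\pi$ is fixed by $L'$. Its valuation at $\fp$ is prime to $\ell$, and therefore $L'\cap I_p=1$. \qed

\begin{Corollary}\label{Cor:no}
{\sl The field $\Q(\zeta_{60})$ is not admissible, and no field with group $(\Z/2)^4$ is admissible.}
\end{Corollary}

{\sl Proof:}
The first field contains $\Q(\sqrt{-1},\sqrt{15})$. In this subfield each of the primes $2,3,5$ has an inertia group of order $2$ different from $\langle c\rangle$. So there are three special primes, contradicting Lemma \ref{Lem:special}.

Now let $G=(\Z/2)^4$. There are seven groups $\Omega$, and each has a special prime. Since $|I_2|\leq4$ and $|D_2|\leq8$, the prime $2$ is special for at most three of them. Hence some $\Omega$ has an odd special prime $p$. We have $|I_p|\leq2$ and $|D_p|\leq4$, and the weight is at most $2$. This forces
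\[
I_p=\langle s\rangle,\qquad \Omega=\langle c,s\rangle,\qquad D_p=\langle s,\varphi\rangle\quad\text{with }\varphi\notin\Omega.
\]
Let $q$ be special for $\langle c,\varphi\rangle$; then $q\neq p$. In the quotient $G/\langle sc\rangle$ both primes are special for the image of $\langle c,\varphi\rangle$, and $p$ has weight $2$. This contradicts Lemma \ref{Lem:special} for the fixed field of $sc$. \qed

\section{Stickelberger lattices}\label{s:lattice}

Let $\Gamma=\widehat\Z^*=\Gal(\Qab/\Q)$. For $a\in\Q/\Z$ we define an odd function on $\Gamma$ by
\[
B_a(\gamma)=\langle \gamma a\rangle-\tfrac12\quad(a\neq0),\qquad B_0=0,
\]
where $\langle\cdot\rangle$ denotes the fractional part. Let $\cS$ be the group generated by all $B_a$. Let $\cS(m)$ be the subgroup generated by those with $ma=0$. Both are stable under translation by $\Gamma$.

If $X$ has CM by the abelian field $E$, the Hodge type of $T_X(1)$ is the function $f_E$ on $G$ with
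\[
f_E(1)=1,\qquad f_E(c)=-1,\qquad f_E(\sigma)=0\ \text{ otherwise}.
\]
We regard functions on $G$ as functions on $\Gamma$. The aim of this section is the following result.

\begin{Proposition}\label{Prop:S}
{\sl Let $E$ be admissible, and assume that the $2$-Sylow subgroup of $G$ is generated by two elements. Then $f_E\in\cS$.}
\end{Proposition}

\begin{Example}
{\rm
Let $E$ be imaginary quadratic of discriminant $-D<-4$ and class number $h$. The sum of the $B_{a/D}$ over the kernel of the quadratic character is $-\frac h2f_E$. For $D=5460$ we have $h=16$, so this classical element only yields $8f_E$. The proposition divides it by $8$.}
\end{Example}

It suffices to show that $f_E\in\cS\otimes\Z_\ell$ for each prime $\ell$, which we now fix. We write $(M:M')$ for the generalized index of two $\Z_\ell$-lattices in the same vector space.

\subsection*{Local lattices}
Let $m$ be the conductor of $E$. Write $\tG=(\Z/m\Z)^*$ and $G=\tG/H$. For either of these two groups, and for $p\mid m$, let $N_p$ be the sum of the elements of the inertia group $I_p$, and put $e_p=N_p/|I_p|$. For a subgroup $C$, let $\Delta(C)$ be the ideal generated by the $\sigma-1$ with $\sigma\in C$. We define
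\[
u_p=1-\varphi_p^{-1}e_p,\qquad v_p=(1-\varphi_p^{-1})(1-e_p)+e_p,
\]
and the fractional ideals
\[
U_p=(N_p,\,u_p),\qquad W_p=(\Delta(I_p),\,v_p).
\]
We have $v_pN_p=N_p$ and $v_pu_p=1-\varphi_p^{-1}$. Moreover $u_p$ acts as the identity on $\Delta(I_p)$. Hence $U_pW_p$ is integral. Note that $u_p$ and $W_p$ for $\tG$ project to $u_p$ and $W_p$ for $G$.

Let $K$ be an $\ell$-subgroup. We call a lattice \emph{$K$-acyclic} if it is cohomologically trivial for every $\ell$-subgroup which meets $K$ trivially.

\begin{Lemma}\label{Lem:index}
{\sl Let $M$ be a lattice over the group ring, and let $L_p$ be the $\ell$-part of $I_p$.

(a) The index $(M:U_pM)$ is the order of $\hH^0(I_p,M)/(1-\varphi_p)$.

(b) If $M$ is $K$-acyclic and $L_p\cap K=1$, then $(M:U_pM)=(M:W_pM)=1$. Both $U_pM$ and $W_pM$ are $KL_p$-acyclic.}
\end{Lemma}

{\sl Proof:}
The lattices $M$ and $U_pM$ have the same image under $1-e_p$. The kernels of $1-e_p$ on them are $M^{I_p}$ and $N_pM+(1-\varphi_p^{-1})M^{I_p}$. This proves (a).

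In (b) we have $M^{I_p}=N_pM$ and $M\cap\ker e_p=\Delta(I_p)M$. So $U_pM$ is an extension of $M/M^{I_p}$ by $M^{I_p}$. Likewise $W_pM$ is an extension of $e_pM\cong M^{I_p}$ by $M\cap\ker e_p$. Thus both indices are $1$. If $C\cap KL_p=1$, then $M$ is cohomologically trivial for $CL_p$. Hence $M^{I_p}$ is cohomologically trivial for $C$, and so are the other pieces. \qed

\subsection*{The lattice $\cL$}
Put $R=\Z_\ell[G]/(1+c)$. We identify $R\otimes\Q$ with the odd $\Q_\ell$-valued functions on $G$ by $y\mapsto yf_E$. Then $R$ consists of the integral functions. Let $\cS_\ell\subset R\otimes\Q$ consist of the functions which lie in $\cS\otimes\Z_\ell$. We have to show that $R\subset\cS_\ell$.

Every $b\in\cS$ satisfies $b(\gamma)\equiv\gamma a \pmod\Z$ for a unique $a\in\Q/\Z$. If $b$ is a function on $G$, then $e^{2\pi ia}\in E$. So there is a $G$-equivariant injection
\begin{equation}\label{eq:frac}
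\cS_\ell/(\cS_\ell\cap R)\hookrightarrow\mu_w\otimes\Z_\ell .
\end{equation}
Let $\Theta\in R\otimes\Q$ be the invertible element with $\chi(\Theta)=\frac12B_{1,\bar\chi}$ for all odd $\chi$. We put $\cL=\Theta^{-1}\cS_\ell$. By Lemma \ref{Lem:h} and (\ref{eq:frac}) we obtain the following.

\medskip

{\bf Criterion:}
{\sl If $\cL$ contains a lattice whose index in $R$ is at most the $\ell$-part of $2^{1-t}$, then $R\subset\cS_\ell$.}

\medskip

From now on $U_p$ and $W_p$ denote their images in $R\otimes\Q$, unless $\tG$ is mentioned. For a lattice $M\subset R\otimes\Q$ put $M^{-1}=\{y:yM\subset R\}$. As $R$ is self-dual, $(R:M^{-1})=(R:M)^{-1}$. Let
\[
J=\prod_{q\mid m}W_q,\qquad J_p=\prod_{q\mid m,\ q\neq p}W_q .
\]

\begin{Lemma}\label{Lem:L}
{\sl We have $u_pJ_p^{-1}\subset\cL$ for every $p\mid m$. Consequently $\Delta(G)J^{-1}\subset\cL$.}
\end{Lemma}

{\sl Proof:}
We work in $\Q_\ell[\tG]$, where a function $b$ corresponds to $\sum b(\gamma)\gamma^{-1}$. Then $f_E$ corresponds to $N_H(1-c)$. Let $\theta$ be the element with $\chi(\theta)=B_{1,\bar\chi}$ for odd $\chi$ and $\chi(\theta)=0$ for even $\chi$. Let $m=dd'$ with $d,d'$ coprime. Comparing character values, we see that $B_{1/d}$ corresponds to
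\[
\theta\prod_{q\mid d}u_q\prod_{q\mid d'}N_q .
\]
Hence $\theta\prod_qU_q\subset\cS\otimes\Z_\ell$.

Let $U'$ and $W'$ be the products of the $U_q$ and of the $W_q$ over $q\neq p$, formed for $\tG$. The group $\tG$ is the direct product of its inertia groups. By Lemma \ref{Lem:index}(b), both $U'$ and $W'$ have index $1$ in $\Z_\ell[\tG]$. Since $U'W'$ is integral, it follows that
\[
U'=\{x:\ xW'\subset\Z_\ell[\tG]\}.
\]
As $m\not\equiv2\pmod4$, the element $c$ has a non-trivial component at $p$. So the same lemma shows that $U'$ is cohomologically trivial for $\langle c\rangle$.

Now let $y\in J_p^{-1}$ and $x=N_H(1-c)y$. Then $xW'$ is integral, so $x\in U'$. Since $(1+c)x=0$, we have $x=(1-c)z$ with $z\in U'$. Therefore
\[
N_H(1-c)\,\Theta u_py=\tfrac12\theta u_px=\theta u_pz\in\cS\otimes\Z_\ell .
\]
This proves the first claim. For the second, note that
\[
\Delta(I_p)J^{-1}=u_p\Delta(I_p)J^{-1}\subset u_pJ_p^{-1},
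\]
and that the groups $I_p$ generate $G$. \qed

\subsection*{Proof of Proposition \ref{Prop:S} for odd $\ell$}
Here $1-c=2$ is a unit of $R$, so $\cL\supset J^{-1}\supset\prod U_p$. We compute the index of $\prod U_p$ by multiplying $R$ with one factor at a time.

We start with the primes for which $c\notin D_p$, taking $\ell$ last if it is among them. By Lemma \ref{Lem:indep} for the $\ell$-Sylow subgroup, the $\ell$-parts of their inertia groups form a direct product. So each step has index $1$ by Lemma \ref{Lem:index}(b).

If $c\in D_p$, then $c$ acts on the $\ell$-group in Lemma \ref{Lem:index}(a) both as $1$ and as $-1$. So these steps have index $1$ as well, and the criterion applies. \qed

\subsection*{Proof of Proposition \ref{Prop:S} for $\ell=2$}
Write $G=P\times G_0$ with $P$ a $2$-group and $G_0$ of odd order. If $P$ is not cyclic, let $\Omega$ be its unique Klein four-group; ``special'' refers to this $\Omega$. If $P$ is cyclic, no prime is special.

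If $c\in I_p$, then $u_p=1$ and $W_p=\Delta(D_p)R$, so $R/W_p=\F_2[G/D_p]$. If $c\notin I_p$, then $R$ is free over $\Z_2[I_p]$. In that case $U_p$ and $W_p$ have index $1$ in $R$ by Lemma \ref{Lem:index}, and $W_p^{-1}=U_p$. In both cases
\begin{equation}\label{eq:W}
(R:W_p)=2^{t_p}.
\end{equation}
We also record a consequence of the definition of special primes:
\begin{equation}\label{eq:cyc}
\text{if $p$ is not special and $I_p\cap P\neq1$, then $c\in I_p$ and $D_p\cap P$ is cyclic.}
\end{equation}

\medskip

\noindent\emph{Reduction to $G=P$.}
Decompose $R=R_1\times R'$, where $R_1$ consists of the $G_0$-invariant functions. The module $R_1$ is generated by $f_{E_1}$, where $E_1$ is the fixed field of $G_0$. We claim that $R'\subset\cS_2$.

First we check that each $W_p$ is principal in each local factor of $R'$. Such a factor belongs to a non-trivial character $\nu$ of $G_0$. If $\nu$ is non-trivial on $I_p\cap G_0$, then $W_p$ is the unit ideal. If $\nu$ is trivial there but non-trivial on $D_p\cap G_0$, then $1-\varphi_p^{-1}$ is a unit, and $v_p$ generates $W_p$. If $\nu$ is trivial on $D_p\cap G_0$, then $p$ is not special, because its weight would be at least $3$. Then either $I_p\cap P=1$ and $W_p$ is the unit ideal, or $W_p$ is principal by (\ref{eq:cyc}).

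Let $t_1$ be the invariant $t$ of $E_1$. Formula (\ref{eq:W}) for $E$ and $E_1$ now gives $(R':JR')=2^{t-t_1}$. Lemma \ref{Lem:h} for $E$ and $E_1$ gives $(R':\Theta R')=2^{t-t_1}$. So $\Theta J^{-1}R'$ has index $1$ in $R'$. It lies in $\cS_2$ by Lemma \ref{Lem:L}, since $\Delta(G)R'=R'$. It lies in $R'$ by (\ref{eq:frac}), since $G_0$ acts trivially on $\mu_w\otimes\Z_2$. The claim follows.

We may therefore replace $E$ by $E_1$ and assume that $G=P$. Then $R$ is local with maximal ideal $\Delta(G)$ and residue field $\F_2$. By (\ref{eq:cyc}), $W_p$ is principal for every non-special $p$. By Lemma \ref{Lem:special} there are at most two special primes. If there are two, both have weight $1$. We verify the criterion in three cases.

\medskip

\noindent$\boxed{\text{At most one special prime}}$
Choose $p\mid m$ such that no other prime is special. Then $J_p$ is principal, and $(R:J^{-1})=2^{-t}$ by (\ref{eq:W}).

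The module $J^{-1}/u_pJ_p^{-1}\cong W_p^{-1}/u_pR$ is cyclic. Indeed, for $c\in I_p$ it is the dual of $\F_2[G/D_p]$, and otherwise it is generated by $N_p$. Hence $u_pJ_p^{-1}+\Delta(G)J^{-1}$ has index at most $2$ in $J^{-1}$. This lattice lies in $\cL$ by Lemma \ref{Lem:L}.

\medskip

\noindent$\boxed{\text{Two special primes, with } c\in I_p \text{ for one of them}}$
Here $\Omega\subset D_p$. As $p$ has weight $1$, we get $D_p=G$ and $t_p=1$. All factors of $J_p$ but at most one are principal, so $(R:J_p^{-1})=2^{1-t}$. Since $u_p=1$, we have $J_p^{-1}\subset\cL$.

\medskip

\noindent$\boxed{\text{Two special primes } p,q \text{ with } c\notin I_p,\ c\notin I_q}$
The groups $I_p$ and $I_q$ meet $\Omega$ in subgroups of order $2$, so they are cyclic. We have $G=D_p\langle c\rangle=D_q\langle c\rangle$. Moreover,
\begin{equation}\label{eq:alt}
c\in I_pI_q\quad\text{or}\quad I_p\cap I_q\neq1 .
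\end{equation}
Let $F$ be the product of the ideals $W_r$ for the remaining primes $r$. It is principal of index $2^t$. We will show that $U_pU_qF^{-1}\subset\cL$ and that $(R:U_pU_q)\leq2$.

By Lemma \ref{Lem:L}, $\cL$ contains $u_pU_qF^{-1}$ and $u_qU_pF^{-1}$. It remains to consider the generator $N_pN_q$. If $c\in I_pI_q$, it vanishes in $R$. Otherwise, by (\ref{eq:alt}), it is an even multiple of the sum $N$ of the elements of $I_pI_q$. We have $NF^{-1}\subset J^{-1}$ and $2J^{-1}\subset\cL$. This proves the inclusion.

Since $(R:U_q)=1$, the index $(R:U_pU_q)$ is the order of $\hH^0(I_p,U_q)/(1-\varphi_p)$. Put $M=R^{I_q}\cong\Z_2[G/I_q]/(1+c)$. There is an exact sequence
\[
0\to M\to R\oplus M\to U_q\to0,
\]
with maps $x\mapsto(x,(\varphi_q^{-1}-1)x)$ and $(x,y)\mapsto u_qx+y$. As $R$ is free over $\Z_2[I_p]$, it yields
\[
0\to\hH^0(I_p,M)/(1-\varphi_q)\to\hH^0(I_p,U_q)\to\hH^1(I_p,M)^{\varphi_q=1}\to0 .
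\]

Suppose that $c\in I_pI_q$. Then $\hH^0(I_p,M)=0$ and $\hH^1(I_p,M)\cong\F_2[G/I_pI_q]$. The group $G/I_pI_q$ is generated by $\varphi_q$. So $\hH^0(I_p,U_q)$ has order $2$.

Suppose that $c\notin I_pI_q$, and let $e=|I_p\cap I_q|>1$. Then $M$ is a sum of copies of $\Z_2[I_p/I_p\cap I_q]$, so $\hH^1(I_p,M)=0$. We obtain
\[
\hH^0(I_p,U_q)/(1-\varphi_p)\cong(\Z/e)[G/D_pD_q]/(1+c).
\]
We may assume that $q$ is odd. If $c\notin D_p$, then Lemma \ref{Lem:indep} with $L=I_p\cap I_q$ gives $e=1$, a contradiction. Hence $D_p=G$, and the displayed group has order $2$. \qed

\section{Modularity}\label{s:mod}

We consider tuples $\alpha=(a_0,\dots,a_{n+1})$ of non-zero elements of $\Q/\Z$ with $n$ even and $\sum a_i=0$. Put $B_\alpha=\sum B_{a_i}$.

Every integral function in $\cS$ is of this form. Indeed, signs are absorbed by $B_{-a}=-B_a$. Integrality means that $\sum(a_i+\frac12)=0$. If the number of terms is odd, we append $\frac12$, for which $B_{1/2}=0$.

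Let $m$ be an even common denominator of the $a_i$, and let $K=\Q(\zeta_m)$. The tuple $\alpha$ determines an eigenline $V(\alpha)$ in $H^n$ of the Fermat variety of degree $m$ and dimension $n$. We recall the following facts, where $(\frac b\cdot)$ denotes the $m$-th power residue symbol.

\begin{enumerate}
\item (Weil \cite{We1,We2}.) The group $\Gal(\Qbar/K)$ acts on $V(\alpha)(n/2)$ by a Gr\"ossencharacter $j_\alpha$ whose values are normalized Jacobi sums. It takes values of absolute value $1$ in $K$ and is Galois equivariant. Its infinity type, and the Hodge type of the lines $V(\gamma\alpha)(n/2)$, are given by $B_\alpha$ up to a universal sign.
\item Up to powers of $(\frac{-1}\cdot)$, the character $j_\alpha$ is multiplicative under concatenation of tuples, is compatible with enlarging $m$, and is trivial for $\alpha=(a,-a)$. On the diagonal hypersurface with coefficients $b_i$ it is replaced by $j_\alpha\prod(\frac{b_i}\cdot)^{-ma_i}$.
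\item (Deligne \cite[Thm.~7.18]{De}.) If $B_\beta=0$, then
\[
\Gamma(\beta)=(2\pi i)^{-(n+2)/2}\prod\Gamma(\langle a_i\rangle)
\]
is algebraic, and $j_\beta^{\pm1}$ is the character by which $\Gal(\Qbar/K)$ acts on $\Gamma(\beta)$.
\item (Anderson \cite{An2}.) Let $\Q^{\mathrm{ab}+\epsilon}$ be the compositum of all quadratic extensions of $\Qab$ which are Galois over $\Q$. It is generated over $\Qab$ by the fourth roots of the primes and by the square roots of $\sin\beta=\prod2\sin\pi\langle a_i\rangle$ for certain tuples $\beta$ with $B_\beta=0$.
\end{enumerate}

For $B_\beta=0$, the reflection and multiplication formulas for the gamma function show that $\Gamma(\beta)^2\sin\beta$ is a radical of a rational number (cf.~\cite{Das}). Hence, by (3), the quadratic characters of $\Gal(\Qbar/\Qab)$ arising in (4) are products of characters $j_\beta$ and Kummer characters of rational numbers.

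\begin{Proposition}\label{Prop:J}
{\sl Let $X$ over $\Q$ have CM by an abelian field $E$ with $f_E\in\cS$. Then there are $\alpha$, $m$ and $b\in\Q^*$ such that $E\subset K=\Q(\zeta_m)$ and
\begin{equation}\label{eq:J}
\psi\circ N_{K/E}=j_\alpha\cdot\left(\frac b\cdot\right).
\end{equation}
Moreover, $X$ is modular by Jacobi sums.}
\end{Proposition}

{\sl Proof:}
Choose $\alpha$ with $B_\alpha=\pm f_E$ such that $j_\alpha$ and $\psi\circ N_{K/E}$ have the same infinity type. Their quotient $\xi$ has finite order. It is Galois equivariant by Lemma \ref{Lem:psi} and (1). So it defines an element of the middle term in the exact sequence
\[
\Q^*\otimes\Q/\Z\to H^1(\Qab,\mu_\infty)^\Gamma\to H^2(\Gamma,\mu_\infty).
\]
The last group is killed by $2$, because $-1\in\Gamma$ acts on $\mu_\infty$ by inversion. The first group is divisible. Hence, on $\Gal(\Qbar/\Qab)$, the character $\xi$ is the product of a Kummer character of a rational number and a $\Gamma$-invariant character of order at most $2$. The latter factors through $\Q^{\mathrm{ab}+\epsilon}$.

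By (4) and the remark after it, $\xi$ agrees on $\Gal(\Qbar/\Qab)$ with a product of characters $j_\beta$ and a Kummer character of a rational number. All these characters have finite order, so they already agree over some cyclotomic field. We append the tuples $\beta$ to $\alpha$ and enlarge $m$. By (2) this gives (\ref{eq:J}).

Finally we append $(1/m,-1/m)$ to $\alpha$, which at most changes the sign of $b$. Let $Y$ be the diagonal hypersurface with coefficient $b^{-1}$ at the entry $1/m$ and coefficient $1$ elsewhere. Now $\alpha$ has order exactly $m$. So $\Gal(K/\Q)$ permutes the lines $V(\gamma\alpha)$ simply transitively. Their sum is a direct summand of $H^n(Y_{\Qbar},\Qbar_\ell)(n/2)$, isomorphic to the representation induced from $\psi\circ N_{K/E}$. This contains the representation induced from $\psi$ as a direct summand. The assertion descends from $\Qbar_\ell$ to $\Q_\ell$. \qed

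\medskip

{\sl Proof of Theorem \ref{Thm:1}:}
(a) The group $\Gal(\Qbar/\Q(\zeta_m))$ acts on $T_\ell(X)$ through a commutative quotient. The Mumford--Tate conjecture holds for K3 surfaces \cite{An}, so the Hodge group of $T_X$ is a torus. By \cite{Za}, $X$ has CM by $E$, and the Hodge group is the norm one torus of $E$. Its centralizer in $\mathrm{End}(T_\ell(X))$ is $E\otimes\Q_\ell$. Hence $\Gal(\Qbar/\Q(\zeta_m))$ commutes with $E$. As in the proof of Lemma \ref{Lem:psi}, this means that it fixes $E\subset\Qbar$. So $E\subset\Q(\zeta_m)$.

(b) The field $E$ is admissible by Lemma \ref{Lem:psi}. The abelian groups of order at most $20$ whose $2$-Sylow subgroup needs more than two generators are
\[
(\Z/2)^3,\qquad(\Z/2)^2\times\Z/4,\qquad(\Z/2)^4.
\]
The first two are excluded by assumption, and the third by Corollary \ref{Cor:no}. Now apply Propositions \ref{Prop:S} and \ref{Prop:J}. \qed

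\medskip

Formula (\ref{eq:J}) also gives the transcendental factor of the $\zeta$-function.

\begin{Corollary}
{\sl Let $X$ be as in Theorem \ref{Thm:1}(b). For almost all primes $p\equiv1\pmod m$, the reciprocal characteristic polynomial of Frobenius on $T_\ell(X)$ is
\[
\prod_{\fp\mid p}\left(1-p\,j_\alpha(\fq)\left(\frac b\fq\right)T\right).
\]
Here $\fp$ runs through the primes of $E$ above $p$, and $\fq$ is any prime of $K$ above $\fp$.}
\end{Corollary}

\section{Non-symplectic group actions}\label{s:aut}

In this section we prove Theorem \ref{Thm:2}. The hypothesis implies that $X$ has CM by $E=\Q(\zeta_k)$. The rational Hodge structure $T_X\otimes\Q$ is then determined by $E$ up to isomorphism. There are $26$ cyclotomic fields of degree between $2$ and $20$.

\medskip

\noindent$\boxed{k\neq60}$
It suffices to write $E=\Q(\zeta_m)$ and to find a quadruple $\alpha$ of order $m\leq66$ with $B_\alpha=\pm f_E$. Then the lines $V(\gamma\alpha)$ span a copy of $T_X\otimes\Q$ in $H^2$ of the Fermat surface of degree $m$, and Proposition \ref{Prop:J} applies to every model over $\Q$.

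The tables in \cite[\S5]{LSY} provide such quadruples for
\[
m=10,\,12,\,14,\,18,\,22,\,26,\,28,\,34,\,36,\,38,\,42,\,44,\,50,\,54,\,66 .
\]
The other ten fields are covered by the following table. In each case the entries of $m\alpha$ add up to $m$. For every unit $\gamma\not\equiv\pm1\pmod m$, the least positive residues of the entries of $\gamma m\alpha$ add up to $2m$. Hence $B_\alpha=-f_E$.
\[
\begin{array}{c|c||c|c}\hline
m & m\alpha & m & m\alpha\\ \hline\hline
4 & (1,1,1,1) & 24 & (1,3,8,12)\\ \hline
6 & (1,1,1,3) & 30 & (1,6,8,15)\\ \hline
8 & (1,1,2,4) & 32 & (2,5,9,16)\\ \hline
16 & (1,2,5,8) & 40 & (5,7,8,20)\\ \hline
20 & (1,4,5,10) & 48 & (3,5,16,24)\\ \hline
\end{array}
\]

\medskip

\noindent$\boxed{k=60}$
By Lemma \ref{Lem:psi} and Corollary \ref{Cor:no}, $X$ has no model over $\Q$.

The primitive cohomology of a Fermat variety is a sum of CM Hodge structures spanned by orbits of lines $V(\alpha)$. If a Tate twist of $T_X\otimes\Q$ occurred in it, then a translate of $f_E$ would equal some $B_\alpha$. So it suffices to show that $f_E\notin\cS$.

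Sinnott's index formula \cite{Si1} states that, for a conductor $m$ with $g\geq2$ prime factors, the integral functions in $\cS(m)$ have index $2^{2^{g-2}-1}h^-$ among all odd integral functions on $(\Z/m\Z)^*$. For $m=60$ this index is $2$. The translates of $f_E$ generate all odd integral functions. Hence $2f_E\in\cS(60)$, but $f_E\notin\cS(60)$.

It remains to exclude higher levels. Let $\cU(m)$ be the universal ordinary distribution of level $m$, and let $B:\cU(m)\to\cS(m)$ be the surjection $[a]\mapsto B_a$. For $60\mid m$ we use three results of Kubert \cite{Ku1,Ku2} (see also \cite{An1}):
\begin{itemize}
\item $\cU(m)$ is free abelian and contains $\cU(60)$ as a direct summand;
\item $B$ is injective on the kernel of $1+c$;
\item the map $\hH^{-1}(\langle c\rangle,\cU(60))\to\hH^{-1}(\langle c\rangle,\cU(m))$ is injective.
\end{itemize}
Suppose that $f_E=B(x)$ with $x\in\cU(m)$. Then $B((1-c)x)=2f_E\in\cS(60)$. By the first two results, $(1-c)x$ lies in $\cU(60)$. By the third, it equals $(1-c)x'$ for some $x'\in\cU(60)$. Then $f_E=B(x')\in\cS(60)$, a contradiction.

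Finally, a dominant rational map from a Fermat surface to $X$ would embed $T_X\otimes\Q$ into $H^2$ of that surface. \qed

\begin{Remark}
{\rm
The two groups excluded in Theorem \ref{Thm:1}(b) occur for the cyclotomic fields of conductor $24$, $40$, $48$ and $60$. The arguments above settle these four fields, whether or not the surface has any automorphisms. For the other fields with these groups we do not know whether the theorem holds. By Proposition \ref{Prop:J} and the case of odd $\ell$ in section \ref{s:lattice}, which made no use of the assumption on the $2$-Sylow subgroup, it would be enough to show that $f_E\in\cS\otimes\Z_2$.}
\end{Remark}

\end{document}
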